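\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm1}{Theorem~1}
\newtheorem*{thm2}{Theorem~2}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\colim}{\operatorname*{colim}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Thick}{\operatorname{Thick}}
\newcommand{\Ab}{\mathrm{Ab}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lto}{\longrightarrow}
\newcommand{\xto}{\xrightarrow}
\newcommand{\calA}{\mathcal A}
\newcommand{\calB}{\mathcal B}
\newcommand{\calP}{\mathcal P}
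\newcommand{\calS}{\mathcal S}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\Si}{\Sigma}

\title{Central thick subcategories via the calculus of fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Krause showed that the centre of a lattice of thick subcategories is
  a spatial frame, and that commuting subcategories admit
  Mayer--Vietoris sequences. We give a short proof of both statements,
  using only Verdier's calculus of fractions. The frame law comes from
  the fact that orthogonal subcategories are thick. The
  Mayer--Vietoris sequence is a filtered colimit of sequences, each of
  which is read off from a single exact triangle.
\end{abstract}

\maketitle

\section{Introduction}

Let $\T$ be an essentially small triangulated category and $\Thick\T$
its lattice of thick subcategories. This lattice need not be
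distributive, so in general it is not the lattice of open sets of a
space. In \cite{Kr2023} Krause finds a part of it that is. He says
that two thick subcategories $\U$ and $\V$ \emph{commute} if every
morphism from an object of one to an object of the other factors
through an object of their intersection $\U\wedge\V$. His first
theorem, which is Corollary~\ref{co:MV} below, expresses this
condition in terms of Verdier quotients.

\begin{thm1}[Krause]
  Thick subcategories $\U$ and $\V$ commute if and only if all objects
  $X,Y$ of $\T$ admit an exact sequence
  \begin{multline*}
    \cdots\to\Hom_{\T/(\U\wedge\V)}(X,Y)\to
    \Hom_{\T/\U}(X,Y)\oplus\Hom_{\T/\V}(X,Y)\to\\
    \to\Hom_{\T/(\U\vee\V)}(X,Y)\to
    \Hom_{\T/(\U\wedge\V)}(X,\Si Y)\to\cdots.
  \end{multline*}
\end{thm1}

The \emph{centre} $Z(T)$ of a sublattice $T\subseteq\Thick\T$ consists
of the elements of $T$ that commute with every element of $T$. The
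main theorem of \cite{Kr2023}, which is Theorem~\ref{th:main} below,
is the basis for the notion of central support.

\begin{thm2}[Krause]
  Suppose that the sublattice $T\subseteq\Thick\T$ is closed under
  arbitrary joins. Then $Z(T)$ is a sublattice of $T$, it is closed
  under arbitrary joins, and it is a spatial frame. Every pair
  $\U\in Z(T)$, $\V\in T$ has a Mayer--Vietoris sequence.
\end{thm2}

Our purpose is to give a simpler proof. We establish the
Mayer--Vietoris sequence in its full form, as an exact sequence of
endofunctors of the category of cohomological functors.

The proof in \cite{Kr2023}, which is also the one followed in the
recent notes \cite[\S1]{Kr2026}, starts from the long exact sequence of
\cite{BIK2015} relating a colocalisation functor $\varGamma_\U$ and a
localisation functor $L_\U$. It derives a list of identities between
composites of these functors, and from them two Mayer--Vietoris
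sequences. Finite distributivity is obtained by comparing three
instances of the sequence for $\varGamma$, and infinite joins are then
reduced to finite ones.

Here the functors $\varGamma_\U$ and the localisation sequence do not
occur, and the two halves of Theorem~2 become independent. For the
lattice theory one observation suffices. If each $\U_i$ commutes with
$\W$, then each $\U_i$ is orthogonal to $\W$ in the quotient of $\T$
by $\bigvee_i(\U_i\wedge\W)$, and hence so is $\bigvee_i\U_i$. This
gives closure under arbitrary joins and the infinite distributive law
at once. For the Mayer--Vietoris sequence we keep Krause's plan of
applying the Barratt--Whitehead lemma \cite{BW1956} to the morphism
$L_{\U\wedge\V}\to L_\V$. However, we apply it to one exact triangle
at a time and pass to the colimit afterwards. The only further input
is an excision lemma, which takes a few lines.

Several ingredients have a history. The factorisation condition and
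its translation into orthogonality in a quotient are due to Verdier
\cite[II.2.3]{Ve1996}. J{\o}rgensen and Kato \cite{JK2015} relate the
condition to categories of extensions and prove a modular law. The
thick subcategory in Lemma~\ref{le:perp} is used by Kato and Takahashi
\cite[\S5]{KT2026} when $\W$ is the category of perfect complexes over
a commutative noetherian ring. For Bousfield subcategories, commuting
is Rouquier's \emph{proper intersection}; he obtains Mayer--Vietoris
triangles and treats finite meets and joins \cite[\S5]{Ro2008}, see
also \cite[Appendix~B]{Mu2011}. The passage from frames to spatial
frames is the usual argument with Zorn's lemma, which Gratz and
Stevenson \cite{GS2022} applied to thick subcategories. Apart from the
construction of Verdier quotients, everything we use is proved below.

In \S\ref{se:loc} we recall Verdier quotients and the localisation of
cohomological functors. Distributivity and the Mayer--Vietoris
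sequence are treated in \S\ref{se:comm}, and Theorem~2 is deduced in
\S\ref{se:centre}.

\section{The localisation of cohomological functors}\label{se:loc}

This section contains standard material; cf.\ \cite[II.2]{Ve1996} and
\cite[\S2]{BIK2015}. We write $\Si$ for the suspension of $\T$ and fix
a thick subcategory $\calS\subseteq\T$.

\subsection*{Verdier quotients}

An \emph{$\calS$-equivalence} is a morphism in $\T$ whose cone lies in
$\calS$. The $\calS$-equivalences admit a calculus of left and right
fractions. Inverting them gives a triangulated category $\T/\calS$ and
an exact functor $\T\to\T/\calS$ that annihilates $\calS$. Thus each
morphism $X\to Y$ in $\T/\calS$ is represented by a diagram
$X\to Y'\leftarrow Y$ whose second arrow is an $\calS$-equivalence.
Dually,
\begin{equation}\label{eq:hom}
  \Hom_{\T/\calS}(X,Y)=\colim_{s\colon X'\to X}\Hom_\T(X',Y),
\end{equation}
a filtered colimit indexed by the $\calS$-equivalences ending in $X$.
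In particular, a morphism $f$ of $\T$ vanishes in $\T/\calS$ precisely
when $fs=0$ for some $\calS$-equivalence $s$, and this happens
precisely when $f$ factors through an object of $\calS$.

\subsection*{Cohomological functors}

Let $\Coh\T$ be the category of cohomological functors
$F\colon\T^\op\to\Ab$. We write $f^*=F(f)$ for a morphism $f$, and set
$\Si F=F\circ\Si^{-1}$ and $H_Y=\Hom_\T(-,Y)$. Exactness in $\Coh\T$
is understood objectwise. Note that the objects $X$ with
$F(\Si^nX)=0$ for all $n$ form a thick subcategory, and that $F$
inverts the $\calS$-equivalences when it vanishes on $\calS$.

By Yoneda's lemma $F$ is the colimit of the functors $H_Y$, indexed by
the pairs $(Y,y)$ with $y\in F(Y)$. This colimit is filtered. Indeed,
upper bounds are given by direct sums, and if $f^*y=g^*y$ for parallel
morphisms $f,g$, then $y$ extends to the cone of $f-g$. The
\emph{localisation} of $F$ is
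\[L_\calS F:=\colim_{(Y,y)}\Hom_{\T/\calS}(-,Y).\]
It is cohomological, being a filtered colimit of cohomological
functors. It vanishes on $\calS$ and comes with a natural morphism
$\eta\colon F\to L_\calS F$. We have
$L_\calS H_Y=\Hom_{\T/\calS}(-,Y)$ and $L_\calS\Si\cong\Si L_\calS$.
Substituting \eqref{eq:hom} and exchanging the two colimits gives
\begin{equation}\label{eq:L}
  (L_\calS F)(X)=\colim_{s\colon X'\to X}F(X'),
\end{equation}
where $x\in F(X')$ represents the element $(s^*)^{-1}\eta(x)$.

\begin{lem}\label{le:universal}
  If $G\in\Coh\T$ vanishes on $\calS$, then every morphism
  $\phi\colon F\to G$ factors uniquely through
  $\eta\colon F\to L_\calS F$.
\end{lem}
\begin{proof}
  The morphism $G\to L_\calS G$ is invertible by \eqref{eq:L}, so
  $L_\calS\phi$ provides a factorisation. Any factorisation must send
  $(s^*)^{-1}\eta(x)$ to $(s^*)^{-1}\phi(x)$.
\end{proof}

It follows that an inclusion $\calS\subseteq\calS'$ of thick
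subcategories induces a canonical morphism $L_\calS\to L_{\calS'}$ and
a canonical isomorphism $L_{\calS'}\cong L_{\calS'}L_\calS$.

\section{Pairs of commuting subcategories}\label{se:comm}

For thick subcategories we denote by $\wedge$ the intersection and by
$\vee$ the thick subcategory generated by the union. Commuting pairs
are defined as in the introduction.

\subsection*{Distributivity}

This subsection makes no use of the functors $L_\calS$.

\begin{lem}\label{le:perp}
  Let $\calS\subseteq\W$ be thick subcategories. The objects $X\in\T$
  such that every morphism $X\to W$ with $W\in\W$ factors through an
  object of $\calS$ form a thick subcategory. The same is true with
  morphisms $W\to X$ in place of $X\to W$.
\end{lem}
\begin{proof}
  A morphism $X\to W$ in $\T/\calS$ is a fraction
  $X\to W'\leftarrow W$, and $W'$ lies in $\W$ because
  $\calS\subseteq\W$. So the condition on $X$ says that
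  $\Hom_{\T/\calS}(X,W)=0$ for all $W\in\W$, and this defines a thick
  subcategory. The second assertion is dual.
\end{proof}

\begin{prop}\label{pr:join}
  Let $(\U_i)_{i\in I}$ be thick subcategories, each of which commutes
  with a thick subcategory $\W$. Then $\U=\bigvee_i\U_i$ commutes with
  $\W$, and
  \[\U\wedge\W=\bigvee_{i\in I}(\U_i\wedge\W).\]
\end{prop}
\begin{proof}
  Set $\calS=\bigvee_i(\U_i\wedge\W)$, so that
  $\calS\subseteq\U\wedge\W$. The two thick subcategories in
  Lemma~\ref{le:perp} contain every $\U_i$, and hence they contain
  $\U$. Thus all morphisms between objects of $\U$ and $\W$, in either
  direction, factor through objects of $\calS$. In particular $\U$ and
  $\W$ commute. Taking the identity of an object $X\in\U\wedge\W$
  shows that $X$ is a direct summand of an object of $\calS$, so
  $X\in\calS$.
\end{proof}

\begin{rem}
  The $\U_i$ are not required to commute with one another. For
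  instance, the formula holds for an arbitrary family when $\W$
  commutes with all thick subcategories.
\end{rem}

\subsection*{Mayer--Vietoris sequences}

We need two lemmas. The first is a form of excision.

\begin{lem}\label{le:excision}
  Let $\U$ and $\V$ commute and let $F\in\Coh\T$ vanish on
  $\U\wedge\V$. Then $\eta\colon F(U)\to(L_\V F)(U)$ is bijective for
  all $U\in\U$.
\end{lem}
\begin{proof}
  Let $s\colon X'\to U$ be a $\V$-equivalence with cone $V$. The
  morphism $U\to V$ factors as $U\to S\to V$ with $S\in\U\wedge\V$.
  Choose an exact triangle $U'\xto{t}U\to S\to\Si U'$. Then $t$
  factors through $s$, because the composite $U'\to U\to V$ is zero.
  So the $(\U\wedge\V)$-equivalences $t$ are cofinal in the colimit
  \eqref{eq:L} that computes $(L_\V F)(U)$, and $F$ inverts all of
  them.
\end{proof}

\begin{lem}\label{le:ladder}
  Let $\U$ be a thick subcategory and let $\phi\colon F\to G$ be a
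  morphism in $\Coh\T$ that is bijective at each object of $\U$. Then
  there is a long exact sequence, natural in $\phi$,
  \[\cdots\lto F\xto{(\eta,\phi)}L_\U F\oplus G
    \xto{(L_\U\phi,-\eta)}L_\U G\xto{\ \partial\ }\Si F\lto\cdots.\]
\end{lem}
\begin{proof}
  Complete a $\U$-equivalence $s$ to an exact triangle
  $\Si^{-1}X\xto{b}U\xto{a}X'\xto{s}X$. Then $U\in\U$, and we get a
  commutative ladder with exact rows in which every third vertical map
  is bijective.
  \[\begin{tikzcd}[column sep=scriptsize]
      \cdots\arrow{r}&F(X)\arrow{r}{s^*}\arrow{d}{\phi}&
      F(X')\arrow{r}{a^*}\arrow{d}{\phi}&
      F(U)\arrow{r}{b^*}\arrow{d}{\cong}&
      F(\Si^{-1}X)\arrow{r}\arrow{d}{\phi}&\cdots\\
      \cdots\arrow{r}&G(X)\arrow{r}{s^*}&G(X')\arrow{r}{a^*}&
      G(U)\arrow{r}{b^*}&G(\Si^{-1}X)\arrow{r}&\cdots
    \end{tikzcd}\]
  Set $\partial_s=b^*\phi^{-1}a^*$. The Barratt--Whitehead lemma says
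  that
  \begin{equation}\label{eq:BW}
    \cdots\to F(X)\xto{(s^*,\phi)}F(X')\oplus G(X)\xto{(\phi,-s^*)}
    G(X')\xto{\partial_s}F(\Si^{-1}X)\to\cdots
  \end{equation}
  is exact. Here is the diagram chase, with suspensions omitted from
  the notation. Consecutive maps clearly compose to zero. If $s^*x=0$
  and $\phi x=0$, then $x=b^*u$ and $\phi u=a^*y'$ for some $u,y'$, so
  $x=\partial_sy'$. If $\phi x'=s^*y$, then $a^*x'=0$, so $x'=s^*x$
  and $y-\phi x=b^*\phi u$ for some $x,u$, and $x+b^*u$ maps to
  $(x',y)$. If $\partial_sy'=0$, then $a^*y'=a^*\phi x'$ for some
  $x'$, so $y'=\phi x'-s^*y$ for some $y$.

  Now let $s_i\colon X_i'\to X_i$ ($i=1,2$) be $\U$-equivalences and
  consider a commutative square $s_2f'=fs_1$. It extends to a morphism
  between the chosen triangles, and naturality of $\phi$ gives
  \[\partial_{s_1}\circ f'^*=(\Si^{-1}f)^*\circ\partial_{s_2}.\]
  The third component of the morphism of triangles does not appear in
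  this formula. Hence \eqref{eq:BW} is independent of the chosen
  triangle and functorial in $s$. It is also natural in $\phi$. Take
  the filtered colimit over all $\U$-equivalences $s$ ending in $X$.
  The result is exact, and by \eqref{eq:L} it is the required sequence
  evaluated at $X$. It is natural in $X$, since the action of a
  morphism $f$ on \eqref{eq:L} is computed by squares $s_2f'=fs_1$ as
  above.
\end{proof}

\begin{prop}\label{pr:MV}
  If $\U$ and $\V$ commute, then there is an exact sequence
  \[\cdots\lto L_{\U\wedge\V}\lto L_\U\oplus L_\V\lto L_{\U\vee\V}
    \lto\Si L_{\U\wedge\V}\lto\cdots\tag{$\lambda_{\U,\V}$}\]
  of functors $\Coh\T\to\Coh\T$. The map into $L_\U\oplus L_\V$ is the
  pair of canonical morphisms, and the map out of it is the difference
  of the canonical morphisms.
\end{prop}
\begin{proof}
  For $F\in\Coh\T$ set $E=L_{\U\wedge\V}F$ and $G=L_\V F=L_\V E$. By
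  Lemma~\ref{le:excision} the morphism $E\to G$ is bijective on $\U$.
  Since $L_\U E=L_\U F$, Lemma~\ref{le:ladder} gives an exact sequence
  \[\cdots\lto L_{\U\wedge\V}F\lto L_\U F\oplus L_\V F\lto L_\U G
    \lto\Si L_{\U\wedge\V}F\lto\cdots.\]
  The functor $L_\U G$ vanishes on $\U$. It also vanishes on $\V$,
  where it agrees with $G$ by Lemma~\ref{le:excision} with $\U$ and
  $\V$ exchanged. So it vanishes on $\U\vee\V$. Applying
  Lemma~\ref{le:universal} twice, we see that $F\to G\to L_\U G$ has
  the universal property of $F\to L_{\U\vee\V}F$. Thus
  $L_\U G=L_{\U\vee\V}F$. All identifications are compatible with the
  morphisms from $F$. By the uniqueness in Lemma~\ref{le:universal}
  they are natural in $F$, and the maps are the stated ones.
\end{proof}

\begin{cor}\label{co:MV}
  For thick subcategories $\U$ and $\V$ these conditions are
  equivalent.
  \begin{enumerate}
  \item $\U$ and $\V$ commute.
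  \item There is an exact sequence $\lambda_{\U,\V}$.
  \item For all $X,Y\in\T$ there is an exact sequence as in Theorem~1.
  \end{enumerate}
\end{cor}
\begin{proof}
  (1) $\Rightarrow$ (2) is Proposition~\ref{pr:MV}.

  (2) $\Rightarrow$ (3) Evaluate $\lambda_{\U,\V}H_Y$ at $X$.

  (3) $\Rightarrow$ (1) Let one of $X,Y$ lie in $\U$ and the other in
  $\V$. Then both neighbours of $\Hom_{\T/(\U\wedge\V)}(X,Y)$ in the
  sequence are zero, and so is this group. Hence each morphism
  $X\to Y$ factors through an object of $\U\wedge\V$.
\end{proof}

\section{The frame of central subcategories}\label{se:centre}

A \emph{frame} is a complete lattice in which binary meets distribute
over arbitrary joins. An element $p$ other than the greatest one is
\emph{prime} if $a\wedge b\le p$ implies $a\le p$ or $b\le p$. The map
\[a\longmapsto\supp a:=\{p\text{ prime}\mid a\not\le p\}\]
takes joins to unions and finite meets to intersections, so its image
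is a topology on the set of primes. The frame is \emph{spatial} if
this map is injective, and then it is isomorphic to the lattice of
open sets.

\begin{defn}[\cite{Kr2023}]
  Let $T\subseteq\Thick\T$ be a sublattice. An element of $T$ is
  \emph{central} if it commutes with each element of $T$. The set of
  central elements is denoted by $Z(T)$.
\end{defn}

\begin{thm}\label{th:main}
  Suppose that the sublattice $T\subseteq\Thick\T$ is closed under
  arbitrary joins.
  \begin{enumerate}
  \item $Z(T)$ is a sublattice of $T$ and closed under arbitrary
    joins.
  \item $Z(T)$ is a spatial frame.
  \item The exact sequence $\lambda_{\U,\V}$ exists for $\U,\V\in T$
    whenever $\U$ or $\V$ is central.
  \end{enumerate}
\end{thm}
\begin{proof}
  (1) Closure under joins follows from Proposition~\ref{pr:join}. Let
  $\U,\V\in Z(T)$ and $\W\in T$. A morphism $X\to W$ with
  $X\in\U\wedge\V$ and $W\in\W$ factors as $X\to Y\to W$ with
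  $Y\in\U\wedge\W$. Since $\V$ commutes with $\U\wedge\W\in T$, the
  morphism $X\to Y$ factors through an object of
  $\U\wedge\V\wedge\W$. Morphisms $W\to X$ are treated dually. So
  $\U\wedge\V$ is central. The greatest element of $T$ is central as
  well, because nested subcategories commute.

  (2) By (1) and the formula in Proposition~\ref{pr:join}, $Z(T)$ is a
  frame. Let $\U\not\subseteq\V$ in $Z(T)$ and pick $X\in\U$ with
  $X\notin\V$. The join of a non-empty chain of thick subcategories is
  its union. So Zorn's lemma provides $\calP\in Z(T)$ that is maximal
  subject to $\V\subseteq\calP$ and $X\notin\calP$. If neither of
  $\calA,\calB\in Z(T)$ is contained in $\calP$, then
  \[X\in(\calP\vee\calA)\wedge(\calP\vee\calB)
    =\calP\vee(\calA\wedge\calB)\]
  by maximality and distributivity, and therefore
  $\calA\wedge\calB\not\subseteq\calP$. Thus $\calP$ is prime. It lies
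  in $\supp\U$ but not in $\supp\V$, so $\supp$ is injective.

  (3) The pair $\U,\V$ commutes, so Proposition~\ref{pr:MV} applies.
\end{proof}

\end{document}
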